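\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\s}{\sigma}
\newcommand{\ks}{$k$-$\s$}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\h}{\operatorname{H}_\s}

\title{Difference Torsors as Solution Sets of Coboundary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmayr and Wibmer that torsors for a
difference algebraic group are classified by a cohomology set. It applies to
any faithfully flat extension of difference rings and uses no descent data. The
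torsor of a cocycle is the solution set of its coboundary equation, and we find
coordinates on this set by separating variables in the general solution.
\end{abstract}

\maketitle

\section*{Introduction}

Torsors for difference algebraic groups arise from the solution rings of linear
differential equations with a discrete parameter (\cite{DHW}). The basic tool
for computing them is a theorem of A.~Bachmayr and M.~Wibmer
(\cite[Theorem 4.1]{BW}): if $G$ is a difference algebraic group over a
difference ring $k$ and $A$ is a faithfully flat difference algebra over $k$,
then the $G$-torsors that are trivial over $A$ are classified by the cohomology
set $\h^1(A/k,G)$. In this article we prove this theorem, in full generality,
from the definition of faithful flatness.

The difficulty lies in producing a difference variety from a cocycle $\chi$. We
view $\chi$ as a $G$-valued function of two variables and consider the equation
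\[\gamma(v)=\chi(u,v)\gamma(u),\]
which says that $\chi$ is the coboundary of $\gamma$. The solution with initial
value $g$ at $u$ is $w\mapsto\chi(u,w)g$. Flatness allows us to write it as a
finite sum
\[\chi(u,w)g=\sum_i b_i(g,u)\,a_i(w)\]
in which the $b_i$ are first integrals, i.e., constant along solutions. These
finitely many first integrals are coordinates on the set of solutions. So this
set is a difference variety, and it is the required torsor.

\medskip

The proof in \cite{BW} establishes faithfully flat descent for difference
sheaves and then for difference varieties, where it appeals to Grothendieck's
descent theorem for algebras (\cite[Expos\'e VIII]{SGA1}). Classifications by
sheaf cohomology and by topos theory were later given in \cite{CK} and
\cite[Section 20]{Tom}. The shortest earlier route that we know is to carry the
endomorphism through the classical argument for affine group schemes
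(\cite[Chapters 17 and 18]{Wat}); compare \cite[Sections 2 and 3]{MS} for
derivations. On that route one turns $\chi$ into a descent datum, proves that
descent data are effective, and then descends finite generation, the action, the
torsor property and isomorphisms of torsors. The present proof has none of these
steps. The action is multiplication in $G$, the coordinate ring is defined by a
finite list of generators, and a torsor is compared with the solution set by a
single formula.

Several ingredients are taken from the classical theory. The solution set is the
usual sheaf glued from a cocycle (\cite[Chapter III, \S4]{Milne}). Up to
inversion it also appears in the proofs of \cite[Theorems 4.1 and 6.2]{BW}, as a
description of a torsor already obtained by descent. Lemma \ref{lem: constant}
is the standard exactness of the Amitsur complex in degree zero, with its usual
proof. The device of commuting $-\otimes A$ with a kernel comes from
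Grothendieck's proof of the descent theorem, and the first integrals form the
ring that descent would produce. Our contribution is the direct proof of
representability in Proposition \ref{prop: variety}, which makes the descent
theorem unnecessary.

\medskip

Section \ref{sec: notation} fixes the notation. In Section \ref{sec: cohomology}
we show that the solutions of the coboundary equation form a difference variety,
and in Section \ref{sec: torsors} we deduce the classification (Theorem
\ref{thm: main}). Section \ref{sec: field}, which is not needed for the proof,
explains how to read off equations for a torsor when $k$ is a field.

\section{Notation and conventions}\label{sec: notation}

We use the terminology of \cite{BW}. A \emph{$\s$-ring} is a commutative unital
ring with an endomorphism $\s$. We fix a non-zero $\s$-ring $k$. A
\emph{\ks-algebra} is a $\s$-ring $R$ with a ring homomorphism $k\to R$ that
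commutes with $\s$, and $\Hom$ refers to morphisms of \ks-algebras. Tensor
products are over $k$, with $\s$ acting on each factor.

Let $\Aff^n$ be the functor $R\mapsto R^n$ on \ks-algebras. A
\emph{$\s$-variety} is a functor $Y$ isomorphic to the subfunctor of some
$\Aff^n$ defined by a set of $\s$-polynomials, i.e., polynomials over $k$ in the
$\s^j(y_i)$. Equivalently, $Y\cong\Hom(k\{Y\},-)$ for a \ks-algebra $k\{Y\}$
that is \emph{finitely $\s$-generated}, i.e., generated by finitely many
elements and their images under the powers of $\s$. We call $Y$ \emph{non-empty}
if $k\{Y\}\neq0$. A \emph{$\s$-algebraic group} is a group object among
$\s$-varieties.

From now on $G$ is a $\s$-algebraic group and $A$ is a \emph{faithfully flat}
\ks-algebra. This means that a complex of $k$-modules is exact if and only if it
is exact after applying $-\otimes A$. In particular $A\neq0$.

\begin{Def}
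A \emph{$G$-torsor} is a non-empty $\s$-variety $X$ with an action
$G\times X\to X$, $(g,x)\mapsto g.x$, such that for every \ks-algebra $R$ and
all $x,x'\in X(R)$ exactly one $g\in G(R)$ satisfies $x'=g.x$.
\end{Def}

A torsor $X$ is \emph{trivial over $A$} if it becomes isomorphic to the torsor
$G$ after base change to $A$. This is equivalent to $X(A)\neq\emptyset$, since a
point $x\in X(A)$ gives the isomorphism $g\mapsto g.x$.

\medskip

It will be convenient to write points as functions. Let $Y$ be a functor on
\ks-algebras and $y\in Y(R\otimes A)$. For an $R$-$\s$-algebra $S$ and
$u\in\Hom(A,S)$, we denote by $y(u)\in Y(S)$ the image of $y$ under
\[R\otimes A\to S,\quad r\otimes a\mapsto r\,u(a).\]
In the same way, further tensor factors $A$ give further variables
$v,w\in\Hom(A,S)$, and a factor $k\{G\}$ gives a variable $g\in G(S)$. With
$Y=\Aff^1$ the notation applies to ring elements.

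A formula in these variables is asserted for all $S$ and all values of the
variables. It is equivalent to the one instance in which $S$ is the full tensor
product and the variables are the canonical maps from its factors, because all
other instances are images of this one. For example, $y(u)=y(v)$ says that the
two images of $y$ in $Y(R\otimes A\otimes A)$ agree. In this case we call $y$
\emph{constant}.

\begin{lem}\label{lem: constant}
Let $Y$ be a $\s$-variety and $R$ a \ks-algebra. Then $Y(R)\to Y(R\otimes A)$ is
a bijection onto the set of constant elements.
\end{lem}

\begin{proof}
For $Y=\Aff^1$ we have to show that the complex
$0\to R\to R\otimes A\to R\otimes A\otimes A$, with last map
$f\mapsto f(u)-f(v)$, is exact. We may check this after applying $-\otimes A$,
which adds a variable $w$. If $f(w)$ vanishes as a function of $(u,w)$, setting
$u=w$ gives $f=0$. If $f(u,w)=f(v,w)$, setting $v=w$ shows that $f(u,w)=f(w,w)$
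is a function of $w$ alone. This proves exactness.

For $Y\subseteq\Aff^n$, apply this to each coordinate. As $R\to R\otimes A$ is
injective, an element of $R^n$ satisfies the equations of $Y$ if and only if its
image does.
\end{proof}

\section{Cohomology and the coboundary equation}\label{sec: cohomology}

In this section, we attach a $\s$-variety to every cocycle. In our notation the
definition of the cohomology set in \cite[Section 3]{BW} reads as follows.

\begin{Def}
A \emph{cocycle} is an element $\chi\in G(A\otimes A)$ with
\begin{equation}\label{eqn: cocycle}
\chi(u,w)=\chi(v,w)\chi(u,v).
\end{equation}
The cocycles \emph{equivalent} to $\chi$ are those of the form
$\alpha(v)\chi(u,v)\alpha(u)^{-1}$ with $\alpha\in G(A)$. The set of equivalence
classes, pointed by the class of $1$, is denoted by $\h^1(A/k,G)$.
\end{Def}

For a cocycle $\chi$ we define a functor $X_\chi$ on \ks-algebras by
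\[X_\chi(R)=\{\gamma\in G(R\otimes A)\mid \gamma(v)=\chi(u,v)\gamma(u)\}.\]
The group $G(R)$ acts on $X_\chi(R)$ by $g.\gamma=\gamma g^{-1}$, naturally in
$R$. We write $\psi_*\colon X_\chi(R)\to X_\chi(R')$ for the map induced by a
morphism $\psi\colon R\to R'$.

\begin{prop}\label{prop: variety}
The functor $X_\chi$ is a $\s$-variety.
\end{prop}

\begin{proof}
\textit{First step: Separate the variables in the general solution.}

Let $P=k\{G\}\otimes A$. Call $b\in P$ a \emph{first integral} if
\begin{equation}\label{eqn: integral}
b(\chi(u,v)g,v)=b(g,u).
\end{equation}
The two sides are the images of $b$ under two morphisms of \ks-algebras
$P\to P\otimes A$. So the first integrals form a \ks-subalgebra $I$ of $P$, the
kernel of the difference of these morphisms. Since $A$ is flat, $I\otimes A$ is
the set of all $f\in P\otimes A$ with $f(\chi(u,v)g,v,w)=f(g,u,w)$.

Realize $G$ inside $\Aff^n$ and define
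$\xi\in G(P\otimes A)\subseteq(P\otimes A)^n$ by $\xi(g,u,w)=\chi(u,w)g$.
Multiplying (\ref{eqn: cocycle}) on the right by $g$, we get
\[\xi(g,u,w)=\chi(v,w)\,\xi(g,u,v)=\xi(\chi(u,v)g,v,w).\]
The first equality says that $\xi\in X_\chi(P)$. The equality of the outer terms
says that the coordinates of $\xi$ lie in $I\otimes A$. Hence
\[\xi=\sum_{i=1}^m b_i\otimes a_i\quad\text{with } b_i\in I^n,\ a_i\in A.\]
Let $B\subseteq I$ be the \ks-algebra $\s$-generated by the finitely many
entries of the tuples $b_i$. By flatness, $B\otimes A\to P\otimes A$ and
$B\otimes A\otimes A\to P\otimes A\otimes A$ are injective. So the equations of
$G$ and of $X_\chi$ hold for $\xi$ already over $B$, i.e., $\xi\in X_\chi(B)$.

\medskip

\noindent\textit{Second step: Show that the natural map
$\Hom(B,R)\to X_\chi(R)$, $\psi\mapsto\psi_*\xi$, is bijective for every
\ks-algebra $R$.}

Let $\gamma\in X_\chi(R)$. For $b\in B$, the element $b(\gamma(u),u)$ of
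$R\otimes A$ is constant, as we see by putting $g=\gamma(u)$ in
(\ref{eqn: integral}). By Lemma \ref{lem: constant} we obtain a morphism of
\ks-algebras
\[\ev_\gamma\colon B\to R,\quad b\mapsto b(\gamma(u),u),\]
and $\gamma\mapsto\ev_\gamma$ is natural in $R$. We have
$(\ev_\gamma)_*\xi=\gamma$, because
\[((\ev_\gamma)_*\xi)(u)=\sum_i b_i(\gamma(u),u)\,a_i(u)
=\xi(\gamma(u),u,u)=\chi(u,u)\gamma(u)=\gamma(u).\]
On the other hand, $\ev_\xi\colon B\to B$ is the identity. Indeed, by naturality
we may compute $\ev_\xi(b)$ in $P$, where it is $b(\chi(u,v)g,v)=b(g,u)$. Using
naturality again, we find $\ev_{\psi_*\xi}=\psi\circ\ev_\xi=\psi$ for every
$\psi\in\Hom(B,R)$. Thus $X_\chi\cong\Hom(B,-)$.
\end{proof}

\section{Classification of torsors}\label{sec: torsors}

In this section, we prove the theorem of Bachmayr and Wibmer. Following them, we
write $\Sigma_{A/k}(G)$ for the set of isomorphism classes of those $G$-torsors
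that are trivial over $A$. It is pointed by the class of $G$.

\begin{thm}\label{thm: main}
Let $G$ be a $\s$-algebraic group over the $\s$-ring $k$ and let $A$ be a
faithfully flat \ks-algebra. Then the pointed sets $\Sigma_{A/k}(G)$ and
$\h^1(A/k,G)$ are isomorphic. The class of a cocycle $\chi$ corresponds to the
class of $X_\chi$.
\end{thm}

\begin{proof}
\textit{First step: Define $\Xi\colon\Sigma_{A/k}(G)\to\h^1(A/k,G)$.}

This is the usual map, the same as in \cite{BW}. For a $G$-torsor $X$ and
$x\in X(A)$, let $\chi\in G(A\otimes A)$ be determined by
\begin{equation}\label{eqn: point}
x(v)=\chi(u,v).x(u).
\end{equation}
Both sides of (\ref{eqn: cocycle}) move $x(u)$ to $x(w)$, so $\chi$ is a
cocycle. The points of $X(A)$ are the $\alpha.x$ with $\alpha\in G(A)$, and the
cocycle of $\alpha.x$ is $\alpha(v)\chi(u,v)\alpha(u)^{-1}$. Therefore the
cocycles of the points of $X(A)$ make up one full equivalence class $\Xi(X)$.
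Isomorphisms of torsors preserve (\ref{eqn: point}), and the point $1\in G(A)$
has cocycle $1$. So $\Xi$ is a well-defined map of pointed sets.

\medskip

\noindent\textit{Second step: Show that $\Xi$ is injective.}

It suffices to find a $G$-equivariant isomorphism $X_\chi\cong X$ for each
$\chi\in\Xi(X)$. Choose $x\in X(A)$ with cocycle $\chi$. For every \ks-algebra
$R$ the map
\[G(R\otimes A)\to X(R\otimes A),\quad\gamma\mapsto\gamma^{-1}.x\]
is bijective. By (\ref{eqn: point}), the element $\gamma^{-1}.x$ is constant if
and only if $\gamma(v)^{-1}\chi(u,v)=\gamma(u)^{-1}$, that is, if and only if
$\gamma\in X_\chi(R)$. By Lemma \ref{lem: constant} the map restricts to a
bijection $X_\chi(R)\to X(R)$. It is natural in $R$, and it is equivariant since
$(\gamma g^{-1})^{-1}.x=g.(\gamma^{-1}.x)$.

\medskip

\noindent\textit{Third step: Show that $\Xi$ is surjective.}

Let $\chi$ be a cocycle. By Proposition \ref{prop: variety}, $X_\chi$ is a
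$\s$-variety. If $\gamma,\eta\in X_\chi(R)$, then $\eta^{-1}\gamma$ is constant.
So by Lemma \ref{lem: constant} there is exactly one $g\in G(R)$ with
$\eta=\gamma g^{-1}=g.\gamma$. Equation (\ref{eqn: cocycle}) says that $\chi$
itself is a point $x\in X_\chi(A)\subseteq G(A\otimes A)$, with
$x(u)=\chi(u,-)$. Hence $X_\chi$ is non-empty, and it is a $G$-torsor that is
trivial over $A$. Finally, (\ref{eqn: cocycle}) gives
\[\chi(u,v).x(u)=\chi(u,-)\chi(u,v)^{-1}=\chi(v,-)=x(v),\]
so $\chi\in\Xi(X_\chi)$.
\end{proof}

If $k$ is a field, every non-zero \ks-algebra $A$ is faithfully flat, and
$\h^1(k,G)$ is defined as the direct limit of the sets $\h^1(A/k,G)$. We recover
\cite[Theorem 5.2]{BW}:

\begin{cor}
If $k$ is a field, then $\h^1(k,G)$ classifies all $G$-torsors up to
isomorphism.
\end{cor}

\begin{proof}
A morphism $A\to A'$ preserves (\ref{eqn: point}). So $\Xi$ identifies the
induced map on cohomology with the inclusion
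$\Sigma_{A/k}(G)\subseteq\Sigma_{A'/k}(G)$, and the direct limit with the union
of these sets. Every torsor $X$ occurs in the union, as it has a point in
$k\{X\}$.
\end{proof}

\section{Explicit equations}\label{sec: field}

In this section $k$ is a field. Then equations for $X_\chi$ can be found by the
method of undetermined coefficients, and even the first integrals can be
dispensed with.

Realize $G$ inside $\Aff^n$ and fix a $k$-basis of $A$. Let $a_1,\ldots,a_m$ be
the basis elements that occur in the expansion
$\chi(u,w)g=\sum_i b_i(g,u)a_i(w)$. Every $\gamma\in X_\chi(R)$ satisfies
\[\gamma(w)=\chi(u,w)\gamma(u)=\sum_{i=1}^m b_i(\gamma(u),u)\,a_i(w).\]
Since $R\to R\otimes A$ is injective, no other basis element occurs in $\gamma$.
Thus $\gamma=\sum_{i=1}^m y_i\otimes a_i$ with unique $y_i\in R^n$. Substitute
this expression into the equations of $G$ and into
$\gamma(v)=\chi(u,v)\gamma(u)$, and compare coefficients with respect to the
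bases of $A$ and $A\otimes A$. The result is a system of $\s$-polynomial
equations over $k$, in the $mn$ entries of the $y_i$, that defines $X_\chi$.

\begin{ex}
Let $G(R)=\{g\in R^\times\mid g^2=1,\ \s(g)=g\}$. Suppose that
$\alpha\in A^\times$ satisfies $\alpha^2=c$ and $\s(\alpha)=d\alpha$ with
$c,d\in k^\times$. Then $\chi=\alpha^{-1}\otimes\alpha$ is a cocycle and
$\chi(u,w)g=g\alpha(u)^{-1}\cdot\alpha(w)$. Choosing a basis that contains
$\alpha$, we see that every solution has the form $\gamma=y\otimes\alpha$. The
coboundary equation holds for all such $\gamma$, and the equations of $G$ become
$cy^2=1$ and $d\s(y)=y$. In terms of $z=y^{-1}$ we obtain
\[X_\chi(R)\cong\{z\in R\mid z^2=c,\ \s(z)=dz\},\qquad g.z=gz.\]
These are the torsors of \cite[Example 1.4]{BW}.
\end{ex}

\begin{thebibliography}{DHW14}

\bibitem[BW16]{BW}
A.~Bachmayr and M.~Wibmer, \emph{Torsors for difference algebraic groups},
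arXiv:1607.07035 (2016). Numbering refers to this version.

\bibitem[CK23]{CK}
M.~Cha{\l}upnik and P.~Kowalski, \emph{Difference sheaves and torsors}, Fund.
Math. \textbf{260} (2023), 111--161.

\bibitem[DHW14]{DHW}
L.~Di~Vizio, C.~Hardouin and M.~Wibmer, \emph{Difference Galois theory of linear
differential equations}, Adv. Math. \textbf{260} (2014), 1--58.

\bibitem[Gro71]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Mathematics, vol.~224, Springer, 1971.

\bibitem[Mil80]{Milne}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[MS19]{MS}
A.~Masuoka and Y.~Shimada, \emph{Twisted forms of differential Lie algebras over
$\mathbb{C}(t)$ associated with complex simple Lie algebras}, arXiv:1912.10705
(2019).

\bibitem[Tom20]{Tom}
I.~Toma\v{s}i\'c, \emph{A topos-theoretic view of difference algebra},
arXiv:2001.09075 (2020).

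\bibitem[Wat79]{Wat}
W.~C. Waterhouse, \emph{Introduction to affine group schemes}, Graduate Texts in
Mathematics, vol.~66, Springer, 1979.

\end{thebibliography}

\end{document}
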